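\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\let\om=\omega
\let\Om=\Omega
\let\lam=\lambda
\let\f=\frac
\let\les=\lesssim

\title[An elementary proof of blowup for the De Gregorio model]
{On an Elementary Proof of Finite Time Blowup for the De Gregorio Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Hou and Huang proved with computer assistance that the De Gregorio model
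on the real line develops an expanding, asymptotically self-similar singularity
from smooth data with compact support. We give a short proof that can be checked
by hand. The profile is the leading eigenfunction of a positive kernel, and it
solves a harmonic oscillator equation with a positive force. This makes the
potential in the linearized equation monotone, and a single weighted $H^1$
estimate then gives nonlinear stability. The proof uses no numerical profile, no
semigroup theory and no shooting argument. It applies to all normalized smooth
odd data near the profile.
\end{abstract}
\maketitle

\section{Introduction}

The vorticity $\boldsymbol\om=\nabla\times\mathbf u$ of a three-dimensional
incompressible Euler flow obeys
\[
\boldsymbol\om_t+(\mathbf u\cdot\nabla)\boldsymbol\om
=(\boldsymbol\om\cdot\nabla)\mathbf u .
\]
Since $\nabla\mathbf u$ is a singular integral of $\boldsymbol\om$, the
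stretching term on the right is quadratic and can amplify the vorticity.
Advection can counteract this growth. One-dimensional models allow the
competition between the two effects to be studied in isolation.

\subsection{The De Gregorio model and earlier work}
De Gregorio \cite{DG90} added advection to the model of Constantin, Lax and Majda
\cite{CLM85} and arrived at
\begin{equation}\label{eq:DG}
\om_t+u\om_x=u_x\om,\qquad
u_x=H\om=\f1\pi\,\mathrm{P.V.}\!\int_\R\f{\om(y)}{x-y}\,dy .
\end{equation}
We consider odd solutions on $\R$, with $u(0,t)=0$. Equation \eqref{eq:DG} is the
case $a=1$ of the family in \cite{OSW08}, where the advection term is
$au\om_x$. Blowup for $a<0$ is due to Castro and C\'ordoba \cite{CC10}, and smooth
self-similar solutions for small $|a|$ to Elgindi and Jeong \cite{EJ20}. On the
circle, the sinusoidal ground state of \eqref{eq:DG} is stable, as shown by Jia,
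Stewart and \v Sver\'ak \cite{JSS19} and by Lei, Liu and Ren \cite{LLR20}.

Chen, Hou and Huang \cite{CHH21} proved that \eqref{eq:DG} blows up on $\R$ from
$C_c^\infty$ data. They computed an approximate profile and verified its
stability with interval arithmetic. Huang, Tong and Wei \cite{HTW23} then obtained
exact profiles as eigenfunctions of a compact operator; they report similar
independent work of Jia and \v Sver\'ak. Huang, Qin, Wang and Wei \cite{HQWW24}
constructed profiles for all $a\le1$ by a nonlinear fixed point argument.

The closest work to ours is that of Huang and Li \cite{HL26}, who proved
asymptotically self-similar blowup from $C_c^\infty$ data for every $a\le 1$
without a computer. They start from the profiles of \cite{HQWW24}, obtain linear
stability up to finitely many directions from compactness and semigroup theory,
and select the initial data by shooting. Full stability has been proved
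analytically near explicit profiles, for instance near $a=3/2$ by Hou, Qin and
Song \cite{HQS26}. For $a=1$ the profile is not explicit, and we know of no
earlier proof of its full stability without a computer.

\subsection{Main results}
A solution $(\Om,c_l,c_\om)$ of
\begin{equation}\label{eq:profile}
(c_lx+U)\Om_x=(c_\om+U_x)\Om,\qquad U_x=H\Om,\qquad \Om\ne0,\quad c_\om<0,
\end{equation}
generates the self-similar solution
$|c_\om|^{-1}(T-t)^{-1}\Om(x/(T-t)^\gamma)$ of \eqref{eq:DG}. Here
$\gamma=-c_l/c_\om$ is the scaling exponent.

\begin{definition}[\cite{CHH21}]
A singularity at time $T$ is \emph{asymptotically self-similar} if, for some
positive factors $C_\om(t),C_l(t)$, the function $C_\om\,\om(C_lx,t)$ tends in a
weighted $L^2$ norm, as $t\to T^-$, to a solution $\Om$ of \eqref{eq:profile}
lying in a weighted $H^1$ space. It is \emph{expanding} if $\gamma<0$.
\end{definition}

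Our aim is a simple proof of the main theorem of \cite{CHH21}.

\begin{thm}\label{thm:blowup}
For some initial data in $C_c^\infty(\R)$, the solution of \eqref{eq:DG} forms an
expanding, asymptotically self-similar singularity in finite time. The scaling
exponent is $\gamma=-1$, and the profile $\Om\in H^1(\R)$ has compact support.
\end{thm}

It follows from a stability theorem. Write
$\|\eta\|_X=\|\eta_x/x\|_{L^2(0,1)}$.

\begin{thm}\label{thm:stable}
There are $\bar c,\varepsilon>0$ and an odd function $W\in H^1(\R)$, supported in
$[-1,1]$, smooth in $(-1,1)$ and with $W_x(0)=1$, such that $(-W,-\bar c,-\bar c)$
solves \eqref{eq:profile} and the following holds. Let
$\om_0\in C_c^\infty(-1,1)$ be odd, with $\om_{0,x}(0)=-1$ and
$\|\om_0+W\|_X\le\varepsilon$. Then the solution of \eqref{eq:DG} blows up at a
finite time $T$. It is supported in $[-\ell(t),\ell(t)]$ for a function $\ell$
such that
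\[
(T-t)\,\ell(t)\to 1/\bar c,\qquad
\big\|\ell(t)^{-1}\om(\ell(t)\,\cdot\,,t)+W\big\|_X\to0
\qquad\text{as } t\to T^- .
\]
\end{thm}

\begin{remark}
By Hardy's inequality, $\|\cdot\|_X$ controls the $L^2(0,1)$ norm with weight
$x^{-4}+(1-x)^{-2}$ on functions vanishing at $0$ and $1$. Up to scaling, this is
equivalent to the norm of convergence in \cite{CHH21}.
\end{remark}

\subsection{The method of analysis}
We linearize around an exact profile, so there is no residual error and one energy
inequality gives both blowup and convergence. That inequality leaves no unstable
direction, so the data need not be selected. The only numerical information
needed about the profile is a lower bound for its eigenvalue, which comes from
one polynomial test function.

Several ingredients are borrowed. The eigenvalue problem is from \cite{HTW23}, as
is the identity \eqref{eq:ode}, which is used there to prove smoothness. The
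monotonicity of $W/x$ appears in \cite{HQWW24}; here it comes from a
Perron--Frobenius argument. Weighted $H^1$ energies of our type, and the
cancellation of their top order nonlocal term, are from \cite{LLR20,CHH21}. A
monotonicity property close to Lemma \ref{lem:V} was checked on a grid, and used,
in the supplement to \cite{CHH21}. Our contribution is to derive monotonicity from
\eqref{eq:ode} and to use it to remove the unknown profile from the stability
estimate.

\vspace{0.1in}
\paragraph{\bf Organization of the paper}
Section \ref{sec:outline} outlines the energy estimate. Section \ref{sec:profile}
constructs the profile, and Section \ref{sec:blowup} proves both theorems. The
Appendix contains three inequalities for the Hilbert transform and the test
function computation.

\vspace{0.1in}
\paragraph{\bf Notations}
The inner product $\la\cdot,\cdot\ra$ and the norms $\|\cdot\|_p$ are taken on
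$(0,1)$. We write $A\les B$ if $A\le CB$ with an absolute constant $C$, and
$A\asymp B$ if $A\les B\les A$. Let $\V$ be the space of odd functions in
$H^1(\R)$ that vanish outside $(-1,1)$, and let
$X=\{\eta\in\V:\|\eta\|_X<\infty\}$. For $w\in\V$ put
\[
U[w](x)=\f1\pi\int_0^1\log\Big|\f{x+y}{x-y}\Big|\,w(y)\,dy,\qquad c(w)=U[w](1),
\]
so that $U[w]$ is the velocity of the vorticity $-w$. Define
$Kw=U[w]-c(w)x$ on $[-1,1]$, and $Kw=0$ elsewhere. Then
\begin{equation}\label{eq:K}
(Kw)_x=-Hw-c(w),\qquad (Kw)_{xx}=-Hw_x\qquad\text{on }(-1,1),
\end{equation}
and $Kw\in\V\cap H^2(-1,1)$.

\section{Outline of the strategy for nonlinear stability}\label{sec:outline}

After a change of sign and a rescaling that fixes the interval $[-1,1]$, equation
\eqref{eq:DG} becomes
\begin{equation}\label{eq:dyn}
w_\tau+vw_x=v_xw,\qquad v=Kw .
\end{equation}
Any eigenfunction $KW=\lam W$ is a steady state. The $x$-derivative of
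\eqref{eq:dyn} is $w_{x\tau}=wv_{xx}-vw_{xx}$. Hence $\eta=w-W$ and $k=K\eta$
satisfy
\begin{equation}\label{eq:pert}
\eta_{x\tau}=L\eta+(\eta k_{xx}-k\eta_{xx}),\qquad
L\eta=-\lam W\eta_{xx}+Wk_{xx}+W_{xx}(\lam\eta-k).
\end{equation}
We test this equation with $\psi\eta_x$, where
\begin{equation}\label{eq:weights}
\psi=\f gW,\qquad g=\f{1-x}{x},\qquad\text{and we set}\quad V=-\f{W_{xx}}W .
\end{equation}
The linear part is
\begin{equation}\label{eq:split}
\la L\eta,\psi\eta_x\ra
=-\lam\la g\eta_x,\eta_{xx}\ra+\la g\eta_x,k_{xx}\ra
-\la gV(\lam\eta-k),\eta_x\ra=:I+II+III .
\end{equation}
The term $I$ equals $-\f\lam2\|\eta\|_X^2$ and provides the damping. In $II$ the
singular part cancels. The shape of the profile enters only through the potential
$V$ in $III$. We shall see that $V$ is decreasing and less than $\lam^{-2}$, which
allows us to complete a square where $V>0$. The region where $V<0$ is a short
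interval next to $x=1$, and a direct bound suffices there.

\section{The Self-Similar Profile}\label{sec:profile}

\subsection{Construction of the profile}

\begin{prop}\label{prop:W}
There are $\lam>0.289$ and $W\in\V\cap H^2(-1,1)$ such that $KW=\lam W$,
$W_x(0)=1$, and $M=W/x$ is positive and decreasing on $(0,1)$.
\end{prop}

\begin{proof}
For $w\in\V$ let $\phi=-x(w/x)_x$ on $(0,1)$. Since $\phi^2=w_x^2-(w^2/x)_x$, we
have $\|\phi\|_2=\|w_x\|_2$. The inverse map is
\[
w(x)=x\int_x^1\f{\phi(b)}b\,db=\int_0^1w_b(x)\,\f{\phi(b)}b\,db,
\qquad w_b(x)=x\one_{(0,b)}(x).
\]
The range of $w\mapsto\phi$ is closed and contains $C_c(0,1)$, so this map is
unitary from $\V$ onto $L^2(0,1)$. Direct integration gives
$\pi U[w_b]=\f{b^2-x^2}2\log\big|\f{x+b}{x-b}\big|+xb$, and therefore
\[
-x\Big(\f{U[w_b]}x\Big)_x=b\,\kappa(x,b),\qquad
\kappa(x,b)=\f1\pi\Big(\f{x^2+b^2}{2xb}\log\Big|\f{x+b}{x-b}\Big|-1\Big).
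\]
By Fubini's theorem, $K$ acts on $\phi$ as the integral operator with kernel
$\kappa$. This kernel is symmetric, and it is square integrable since
$|\kappa|\les1+|\log|x-b||$. It is positive because $\log\f{1+r}{1-r}>2r$ for
$0<r<1$.

The Rayleigh quotient of this compact operator attains its maximum $\lam>0$ at an
eigenfunction $\phi$. Replacing $\phi$ by $|\phi|$ does not lower the quotient, so
we may take $\phi\ge0$, and then $\phi>0$ by the eigenvalue equation. Let $W$
correspond to $\phi$. Then $M=\int_x^1\phi(b)\,db/b$ is positive and decreasing,
and $W=KW/\lam\in H^2(-1,1)$. We normalize $W_x(0)=M(0^+)$ to be $1$. The bound
$\lam>0.289$ is Lemma \ref{lem:test}.
\end{proof}

Put $\bar c=c(W)>0$. On $[-1,1]$ the velocity of $\Om=-W$ is $\lam W+\bar cx$.
Hence $(-W,-\bar c,-\bar c)$ solves \eqref{eq:profile}, with $\gamma=-1$.

\subsection{Monotonicity of the potential}

\begin{lem}\label{lem:V}
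The profile is smooth in $(-1,1)$, and $W\asymp x(1-x)$ on $(0,1)$. There is
$x_0\in(0,1)$ with $V(x_0)=0$ such that:

(a) on $(0,x_0)$, the function $V$ is decreasing and $0<V<\lam^{-2}$;

(b) on $(x_0,1)$, the function $G=-gV$ is positive and increasing, and
\[
xG(x)\le\f1{\lam^2}\Big(\f\lam\pi\log\f2{1-x}-(1-x)\Big).
\]
\end{lem}

\begin{proof}
Let $N=HW+\bar c$, a continuous function on $\R$. By \eqref{eq:K},
$\lam W_x=-N\one_{(-1,1)}$. For $y\ge1$,
\[
N(y)=\bar c+\f2\pi\int_0^1\f{sW(s)}{y^2-s^2}\,ds
\]
is positive and decreasing. Thus $\beta:=-W_x(1^-)=N(1)/\lam$ is positive, and
$W\asymp x(1-x)$.

On $(-1,1)$, \eqref{eq:K} also gives
$\lam^2W_{xx}=-\lam HW_x=H(N\one_{(-1,1)})$. Write
\[
N\one_{(-1,1)}=HW-\one_{\{|y|>1\}}HW+\bar c\,\one_{(-1,1)},
\]
and use $H^2=-1$ and
$H\one_{(-1,1)}=\f1\pi\log\f{1+x}{1-x}=\f{2x}\pi\int_1^\infty\f{dy}{y^2-x^2}$.
The result is
\begin{equation}\label{eq:ode}
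\lam^2W_{xx}+W=x\rho(x),\qquad
\rho(x)=\f2\pi\int_1^\infty\f{N(y)}{y^2-x^2}\,dy,\qquad |x|<1 .
\end{equation}
In particular $W$ is smooth in $(-1,1)$. On $(0,1)$ the function $\rho$ is
positive and increasing, and $N\le\lam\beta$ on $[1,\infty)$ gives
\begin{equation}\label{eq:rho}
x\rho(x)\le\f{\lam\beta}\pi\log\f2{1-x}.
\end{equation}

By \eqref{eq:ode}, $\lam^2V=1-\rho/M$. So $V$ is strictly decreasing, is less than
$\lam^{-2}$, and tends to $-\infty$ as $x\to1$. It is positive somewhere, because
$W$ is positive and vanishes at $0$ and $1$. This defines $x_0$ and proves (a).

On $(x_0,1)$ the function $W$ is convex. Hence $(1-x)/W$ increases to its limit
$1/\beta$, and
\[
G=\f{1-x}W\cdot\f{\rho-M}{\lam^2}
\]
is a product of positive increasing functions. Finally,
$\lam^2xG=\f{1-x}W\,x\rho-(1-x)$, so the bound in (b) follows from
\eqref{eq:rho}.
\end{proof}

\section{Finite Time Blowup with $C_c^\infty$ Initial Data}\label{sec:blowup}

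\subsection{Dynamic rescaling formulation}\label{sec:rescale}
We use the standard local theory of \eqref{eq:DG}. Odd data in $C_c^\infty(\R)$
have a unique odd solution on a maximal interval $[0,T)$, which is smooth with
values in every $H^m(\R)$, and
\begin{equation}\label{eq:BKM}
T<\infty\quad\Longrightarrow\quad
\int_0^T\big(\|\om\|_{L^\infty(\R)}+\|H\om\|_{L^\infty(\R)}\big)\,dt=\infty .
\end{equation}
This comes from the usual energy estimate, in which the integrand of
\eqref{eq:BKM} bounds the logarithmic growth rate of $\|\om\|_{H^m}$ up to a
constant. See \cite{OSW08} for the periodic case; the argument on $\R$ is the
same.

Let $\om_0$ be as in Theorem \ref{thm:stable}, and let $\ell$ solve
$\ell'=u(\ell,t)$, $\ell(0)=1$. The support of $\om$ moves with the flow, so it
stays in $(-\ell,\ell)$. Define
\[
w(x,\tau)=-\ell(t)^{-1}\om(\ell(t)x,t),\qquad \tau=\int_0^t\ell(s)\,ds .
\]
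Then $u(\ell x,t)=\ell^2U[w](x)$, so that
\begin{equation}\label{eq:ell}
(1/\ell)'=-c(w),
\end{equation}
and substitution into \eqref{eq:DG} gives \eqref{eq:dyn}. At $x=0$ we have
$w_{x\tau}=wv_{xx}-vw_{xx}=0$, so $w_x(0,\tau)=1$ for all $\tau$. By Hardy's
inequality, $\eta=w-W$ belongs to $X\cap H^2(0,1)$.

\subsection{Linear stability of the profile}

\begin{prop}\label{prop:lin}
If $\eta\in X\cap H^2(0,1)$, then
$\la L\eta,\psi\eta_x\ra\le-\f\lam{50}\|\eta\|_X^2$.
\end{prop}

\begin{proof}
Normalize $\|\eta\|_X=1$ and consider the three terms in \eqref{eq:split}. We have
$\eta_x(0)=0$, and hence $\eta_x^2=o(x)$ as $x\to0$. Since $g(1)=0$ and
$g_x=-x^{-2}$, integration by parts gives $I=-\lam/2$. Lemma \ref{lem:hil}(b)
gives $II\le0.01<0.035\lam$. Split $III=III_1+III_2$ into the integrals over
$(0,x_0)$ and $(x_0,1)$.

\smallskip
\emph{The region $V>0$.} Put $\zeta=\lam\eta-k$, so that
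$\lam\eta_x=\zeta_x+k_x$. The function $gV\zeta^2$ vanishes at $x_0$ and is $O(x)$
near $0$. By Lemma \ref{lem:V}(a), $(gV)_x\le-V/x^2$. Therefore
\begin{align*}
\lam\,III_1
&=\int_0^{x_0}\Big(\f12(gV)_x\zeta^2-gV\zeta k_x\Big)dx
\le\int_0^{x_0}V\Big(-\f{\zeta^2}{2x^2}-\f\zeta x(1-x)k_x\Big)dx\\
&\le\f1{2\lam^2}\int_0^1(1-x)^2k_x^2\,dx .
\end{align*}
Lemma \ref{lem:hil}(c) and $\lam^4>0.00697$ give
$III_1\le0.00445/(2\lam^3)<0.32\lam$.

\smallskip
\emph{The region $V<0$.} By Lemma \ref{lem:V}(b), $G$ is increasing and $G\eta^2$
vanishes at $x_0$ and at $1$. Hence $\int_{x_0}^1G\eta\eta_x\,dx\le0$, and Lemma
\ref{lem:hil}(a) gives
\[
III_2=\int_{x_0}^1G(\lam\eta-k)\eta_x\,dx
\le\|xGk\|_{L^2(x_0,1)}\le\f1{\sqrt5}\|x(1-x)G\|_{L^2(x_0,1)} .
\]
Let $s=1-x$. Since $\log20<3$ and $\log z\le z-1$, we have
$s\log\f2s\le\f1{10}+2s$. Lemma \ref{lem:V}(b) then yields
\[
0\le\lam^2x(1-x)G\le r^2-\Big(s-\f\lam\pi\Big)^2,\qquad
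r^2=\lam^2\Big(\f1{\pi^2}+\f1{10\pi\lam}\Big)<(0.46\lam)^2 .
\]
As $\int_{-r}^r(r^2-z^2)^2dz=\f{16}{15}r^5$, we obtain
\[
III_2\le\Big(\f{16\,r^5}{75\,\lam^4}\Big)^{1/2}<(0.0044\lam)^{1/2}<0.125\lam .
\]

\smallskip
The four contributions add up to at most
$(-0.5+0.035+0.32+0.125)\lam=-\lam/50$.
\end{proof}

\subsection{Nonlinear stability}
Let $E(\tau)=\la\psi\eta_x,\eta_x\ra$. Since $W\asymp x(1-x)$ and $W_x$ is
bounded,
\[
\psi\asymp x^{-2},\qquad |\psi_x|\les\f\psi{x(1-x)},\qquad E\asymp\|\eta\|_X^2 .
\]
We have $k(0)=k(1)=0$, so Lemma \ref{lem:hil}(a) gives
$|(k\psi)_x|\les\psi\|\eta\|_X$. Also $\|\eta\|_\infty\le\|\eta\|_X$. Integrating
by parts, again with no boundary terms, we bound the nonlinear part of
\eqref{eq:pert} by
\[
\la\eta k_{xx}-k\eta_{xx},\psi\eta_x\ra
=\Big\la x^2\psi\eta\,\f{k_{xx}}x,\f{\eta_x}x\Big\ra
+\f12\la(k\psi)_x,\eta_x^2\ra\les\|\eta\|_X^3 .
\]
Together with Proposition \ref{prop:lin}, this gives
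\[
\f{dE}{d\tau}\le-4\delta E+CE^{3/2}
\]
with absolute constants $\delta,C>0$. If $\varepsilon$ is small enough, then $E$
is nonincreasing, and
\begin{equation}\label{eq:decay}
\|\eta(\tau)\|_X\les\varepsilon e^{-\delta\tau}
\end{equation}
for as long as the solution exists.

\subsection{Convergence to the self-similar solution}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We have $|c(w)-\bar c|=|c(\eta)|\les\|\eta\|_X$. By \eqref{eq:decay},
$c(w)\ge\bar c/2$ if $\varepsilon$ is small. Since $1/\ell$ is positive,
\eqref{eq:ell} forces $T\le2/\bar c$.

By \eqref{eq:decay}, $w$ is bounded in $H^1(\R)$, so the integrand in
\eqref{eq:BKM} is at most $C\ell(t)$. Hence $\tau=\int_0^t\ell\,ds\to\infty$ as
$t\to T^-$, and the increasing function $\ell$ tends to infinity. Now
\eqref{eq:decay} gives $\|w-W\|_X\to0$ and $c(w)\to\bar c$. By \eqref{eq:ell},
\[
\f1{(T-t)\ell(t)}=\f1{T-t}\int_t^Tc(w)\,dt'\longrightarrow\bar c .
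\]
In particular $\|\om(t)\|_{L^\infty(\R)}=\ell\,\|w\|_\infty\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
For small $h>0$ choose an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$,
$|\chi_x|\le2/h$, and $\chi=1$ on $[-1+h,1-h]$. The function $\om_0=-\chi W$ is
odd and belongs to $C_c^\infty(-1,1)$, and $\om_{0,x}(0)=-1$. The derivative of
$(1-\chi)W$ is bounded uniformly in $h$ and vanishes on $[0,1-h]$, so
$\|\om_0+W\|_X\les\sqrt h$. Theorem \ref{thm:stable} applies for small $h$. It
gives the claim with $C_l=\ell$, $C_\om=1/\ell$ and $\Om=-W$.
\end{proof}

\appendix
\section{}

\subsection{Properties of the Hilbert transform}
We use that $H$ is a skew-adjoint isometry of $L^2(\R)$, that
$H(x\varphi)=xH\varphi$ for odd $\varphi\in L^2(\R)$ with compact support, and
that $H\big(\sqrt{1-x^2}\,\one_{(-1,1)}\big)=x$ on $(-1,1)$.

\begin{lem}\label{lem:hil}
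Let $\eta\in X$ with $\|\eta\|_X=1$, and let $k=K\eta$. Then

(a) $\|k_{xx}/x\|_2\le1$, $\ \|k_x\|_\infty\le1$, and $|k(x)|\le(1-x)/\sqrt5$ on
$(0,1)$;

(b) $\la g\eta_x,k_{xx}\ra\le0.01$;

(c) $\int_0^1(1-x)^2k_x^2\,dx\le0.00445$.
\end{lem}

\begin{proof}
Put $p=\eta_x$ and $\varphi=p/x$. Then $p$ is even, $\int_0^1p\,dx=0$, and
$\varphi$ is odd. On $(0,1)$ we have $q:=k_{xx}/x=-H\varphi$ by \eqref{eq:K}, so
$\|q\|_2\le\|\varphi\|_2=1$.

\smallskip
(a) Since $k(0)=k(1)=0$,
\[
k(x)=-\int_0^1\min(x,y)\big(1-\max(x,y)\big)\,yq(y)\,dy,\qquad
k_x(x)=\la P_x,q\ra ,
\]
where $P_x(y)=y(y-\one_{\{y>x\}})$. The first formula gives
$|k|\le(1-x)\la y^2,|q|\ra\le(1-x)/\sqrt5$. The second gives $|k_x|\le1$.

\smallskip
(b) Skew-adjointness gives
$\int_\R x\varphi H\varphi=-\int_\R\varphi H(x\varphi)=-\int_\R x\varphi H\varphi$.
The integrand is even, so $\la p/x,Hp\ra=0$. For $x>0$, the kernel of $\pi H$ on
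even functions is $\f1{x-y}+\f1{x+y}$, and its first part is antisymmetric. Using
also $\int_0^1p\,dx=0$, we get
\[
\pi\la gp,k_{xx}\ra=\pi\la p,Hp\ra
=\int_0^1\!\!\int_0^1\f{p(x)p(y)}{x+y}\,dx\,dy
=\int_0^\infty\big\la\varphi,\,x(e^{-sx}-e^{-s})\big\ra^2\,ds .
\]
By the Cauchy--Schwarz inequality, this is at most
\[
\int_0^1x^2\Big(\f1{2x}-\f2{1+x}+\f12\Big)dx=\f{17}{12}-2\log2<0.031<0.01\pi .
\]

(c) Let $e(y)=\sqrt{1-y^2}$ on $(-1,1)$, extended by zero. Then
\[
2\la q,e\ra=-\int_\R eH\varphi=\int_\R\varphi He=\int_{-1}^1p\,dx=0 .
\]
We may therefore remove from $P_x$ its component along $e$. Since
$\|e\|_2^2=2/3$,
\[
k_x(x)^2\le\|P_x\|_2^2-\f32\la P_x,e\ra^2
=\f1{30}-\f{x^3}3+\f{x^4}2-\f32\Big(\f\pi{16}-\f{(1-x^2)^{3/2}}3\Big)^2 .
\]
Multiply by $(1-x)^2$ and integrate over $(0,1)$. The first three terms contribute
$\f{13}{1260}$, and
\[
\int_0^1(1-x)^2(1-x^2)^{3/2}dx=\f{7\pi}{32}-\f25,\qquad
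\int_0^1(1-x)^2(1-x^2)^3dx=\f{65}{252}.
\]
The total is $\f{3\pi^2}{256}-\f\pi{40}-\f{247}{7560}=0.004447\ldots<0.00445$.
\end{proof}

\subsection{A lower bound for the eigenvalue}

\begin{lem}\label{lem:test}
The maximum $\lam$ of $\la(Kf)_x,f_x\ra/\|f_x\|_2^2$ over $0\ne f\in\V$ exceeds
$0.289$.
\end{lem}

\begin{proof}
Take $f=x(1-x^2)(3-2x^2)$ on $[-1,1]$, for which $\|f_x\|_2^2=\f{268}{63}$. On
$(0,1)$,
\[
-\pi Hf=Q-f\log\f{1+x}{1-x},\qquad
Q(x)=\int_{-1}^1\f{f(x)-f(y)}{x-y}\,dy=\f{52}{15}-\f{26}3x^2+4x^4 .
\]
Use \eqref{eq:K} and $\int_0^1f_x\,dx=0$, and integrate the logarithmic term by
parts. This gives
\[
\pi\la(Kf)_x,f_x\ra=\la Q,f_x\ra+\int_0^1\f{f^2}{1-x^2}\,dx
=\f{1016}{315}+\f{202}{315}=\f{58}{15}.
\]
Hence $\lam\ge\f{609}{670\pi}=0.2893\ldots$
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC10}
A.~Castro and D.~C\'ordoba.
Infinite energy solutions of the surface quasi-geostrophic equation.
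\emph{Adv. Math.}, 225:1820--1829, 2010.

\bibitem{CHH21}
J.~Chen, T.~Y. Hou, and D.~Huang.
On the finite time blowup of the De Gregorio model for the 3D Euler equations.
\emph{Comm. Pure Appl. Math.}, 74:1282--1350, 2021. arXiv:1905.06387, with
supplementary material.

\bibitem{CLM85}
P.~Constantin, P.~D. Lax, and A.~Majda.
A simple one-dimensional model for the three-dimensional vorticity equation.
\emph{Comm. Pure Appl. Math.}, 38:715--724, 1985.

\bibitem{DG90}
S.~De~Gregorio.
On a one-dimensional model for the three-dimensional vorticity equation.
\emph{J. Stat. Phys.}, 59:1251--1263, 1990.

\bibitem{EJ20}
T.~M. Elgindi and I.-J. Jeong.
On the effects of advection and vortex stretching.
\emph{Arch. Ration. Mech. Anal.}, 235:1763--1817, 2020.

\bibitem{HQS26}
T.~Y. Hou, X.~Qin, and P.~Song.
Self-similar singularity and global regularity for the hyper-convective
generalized Constantin--Lax--Majda equation. arXiv:2611.36100, 2026.

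\bibitem{HL26}
D.~Huang and X.~Li.
Asymptotically self-similar finite-time blowups of the generalized
Constantin--Lax--Majda model and the 1D Hou--Luo model. arXiv:2611.37084, 2026.

\bibitem{HQWW24}
D.~Huang, X.~Qin, X.~Wang, and D.~Wei.
Self-similar finite-time blowups with smooth profiles of the generalized
Constantin--Lax--Majda model.
\emph{Arch. Ration. Mech. Anal.}, 248:22, 2024. arXiv:2305.05895.

\bibitem{HTW23}
D.~Huang, J.~Tong, and D.~Wei.
On self-similar finite-time blowups of the De Gregorio model on the real line.
\emph{Comm. Math. Phys.}, 402:2791--2829, 2023. arXiv:2209.08232.

\bibitem{JSS19}
H.~Jia, S.~Stewart, and V.~\v Sver\'ak.
On the De Gregorio modification of the Constantin--Lax--Majda model.
\emph{Arch. Ration. Mech. Anal.}, 231:1269--1304, 2019.

\bibitem{LLR20}
Z.~Lei, J.~Liu, and X.~Ren.
On the Constantin--Lax--Majda model with convection.
\emph{Comm. Math. Phys.}, 375:765--783, 2020.

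\bibitem{OSW08}
H.~Okamoto, T.~Sakajo, and M.~Wunsch.
On a generalization of the Constantin--Lax--Majda equation.
\emph{Nonlinearity}, 21:2447--2461, 2008.

\end{thebibliography}

\end{document}
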